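# Computational limits of estimation and testing for partially linear single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partially linear single-index models with normal covariates and errors when the sample size is proportional to the dimension $p$. The link and the noise level are fixed, so exhaustive search estimates the index from $O(p)$ observations. We show by reduction that fast procedures cannot do so. If sparse parities with noise are hard to learn, then for every Fourier–Stieltjes link of large generative exponent $k$, at a sufficiently large constant noise level, procedures of cost $p^c$ need exponentially many times (in $k$) more observations than exhaustive search. Under the corresponding assumption for noisy resilient juntas, they fail at every noise level and every ratio $n/p$. We also bound from below the risk of all polynomial-time estimators when the link is unknown, and the errors of tests for the nonparametric component.

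## 1. Introduction

The partially linear single-index model $E(Y|Z,X)=\eta(Z^{\mathrm T}\alpha)+X^{\mathrm T}\beta$ of Carroll et al. (1997) allows many covariates to act nonlinearly while leaving only one univariate function unknown. Liang, Liu, Li and Tsai (2010) based efficient estimation, variable selection and testing in this model on the minimizer of a profile least-squares criterion. That criterion is not convex. When the dimension $p$ of $Z$ is large, one has to ask whether its minimizer, or any estimator of comparable accuracy, can be computed.

Monotone links are tractable [Li and Duan (1989); Kalai and Sastry (2009)]. For general links and normal covariates, Barbier et al. (2019) identified ranges of $n/p$ in which estimation is possible but approximate message passing fails. Damian, Pillaud-Vivien, Lee and Bruna (2024) introduced the generative exponent $k$ of a link. They proved that statistical-query and low-degree methods need about $p^{k/2}$ observations, although $O(p)$ suffice for exhaustive search. Defilippis et al. (2026) found further gaps for message passing at high noise. All these results concern restricted classes of algorithms. The restriction matters, because lattice methods defeat such lower bounds when there is no noise [Song, Zadik and Bruna (2021)].

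Evidence against all algorithms comes from reductions, as in Berthet and Rigollet (2013). Song, Zadik and Bruna (2021) reduced lattice problems to periodic links whose frequency is of order $p^{1/2}$, and asked for hardness results for nonperiodic links. Gupte, Vafa and Vaikuntanathan (2022) lowered the frequency to a power of $\log p$. If such links are scaled to have a bounded derivative, their signal vanishes as $p$ grows. For sparse indices, Brennan and Bresler (2020) and Lou, Bresler and Pananjady (2025) gave reductions from a variant of planted clique, again with vanishing signal. We know of no earlier reduction for the proportional regime with a fixed link and a fixed noise level.

In this paper we give such a reduction. It starts from juntas, that is, functions of a fixed number $K$ of unknown variables, and it applies to whole classes of links without any periodicity. Transferring a junta to Gaussian space is a known device [Klivans and Kothari (2014)], but it produces a model with $K$ indices. We arrange for the sum of these indices to follow the prescribed single-index model exactly. We then prove that, after a random rotation, the other directions cannot be detected from the available sample. This step is a total variation counterpart of the unspecialized phase of committee machines [see Aubin et al. (2018)].

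Section 2 treats estimation. Section 3 treats tests and states the reduction. Section 4 constructs explicit hard links, and Section 5 discusses what remains open. The theorems are proved in the Appendix.

## 2. Estimation procedures

Consider $n$ independent observations from

$$Y=\eta(Z^{\mathrm T}\alpha)+X^{\mathrm T}\beta+\sigma\varepsilon, \tag{2.1}$$

where $Z\sim N(0,I_p)$, $\varepsilon\sim N(0,1)$ and $X$ are independent, and $\alpha$ is drawn uniformly from the unit sphere. The link $\eta$ is bounded and nonconstant. Both $\eta$ and $\sigma>0$ stay fixed as $p\to\infty$ and $n/p\to r\in(0,\infty)$. We treat $\beta$ as known, which only strengthens the lower bounds, and so we set $\beta=0$.

Let $T\sim N(0,1)$ have density $\phi$, and let $h_m$ be the orthonormal Hermite polynomials. Norms $\|\cdot\|_2$ of functions refer to standard normal measure. Put

$$\hat f_m=E\{f(T)h_m(T)\},\qquad U_\rho f=\sum_{m\ge0}\rho^m\hat f_mh_m,\qquad S_f(\rho)=\sum_{m\ge1}\rho^m\hat f_m^2 .$$

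Recall that $U_\rho f(x)=Ef\{\rho x+(1-\rho^2)^{1/2}T\}$. The *generative exponent* of $\eta$ is the least $k\ge1$ for which $E\{h_k(T)\mid\eta(T)\}$ is not almost surely zero. Thus every bounded function $f$ of $\eta$ has $\hat f_m=0$ for $1\le m<k$. The letter $C$ denotes absolute constants, and subscripts show what else a constant depends on.

### 2.1. Exhaustive-search estimator

Suppose that $\eta$ is known and has generative exponent $k\ge4$. Let $\rho^2=1-1/k$ and $\psi=U_\rho\eta-\hat\eta_0$. Let $\tilde\alpha$ maximize

$$R_n(a)=n^{-1}\sum_{i=1}^nY_i\psi(Z_i^{\mathrm T}a)$$

over a smallest $k^{-1/2}$-net of the sphere. Define

$$r_0=\frac{(\sigma^2+\|\eta\|_\infty^2)\log k}{S_\eta(1-1/k)} .$$

**Theorem 1.** *There is an absolute constant $C_1$ such that $P(|\tilde\alpha^{\mathrm T}\alpha|\ge1-2/k)\to1$ whenever $r\ge C_1r_0$.*

That $O(p)$ observations suffice is known [Damian et al. (2024)]. Theorem 1 supplies the benchmark $r_0$ for the lower bounds.

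### 2.2. Polynomial-time estimators

A procedure has *cost* $O(p^c)$ if randomized Boolean circuits of that size compute it from the leading binary digits of the data. Every polynomial-time algorithm has this property for some $c$, and we always take $c\ge2$. The *advantage* of a test is the absolute difference between its power and its size.

A *junta* is a probability kernel $\pi(\ell\mid a_1,\ldots,a_K)$, where the $a_b$ lie in an alphabet of $Q$ symbols and $\ell$ lies in a finite set. An example consists of an array $(A_{bj}:b\le K,\ j\le L)$ of independent uniform symbols and a label $B$. The task is to distinguish two cases from independent examples.

- In the *planted* case, $B\sim\pi(\cdot\mid A_{1j_1},\ldots,A_{Kj_K})$. The unknown positions $j_1,\ldots,j_K$ are uniform and common to all examples.
- In the *null* case, $B$ has the same marginal law and is independent of the array.

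We call $\pi$ *$c$-hard* if every test of cost $O(L^c)$ has advantage tending to zero as $L\to\infty$. It is *noisy* if all its values are positive, and *$d$-resilient* if $B$ is independent of every set of $d$ entries. The *noisy parity* has symbols and labels $\pm1$, with $E(B\mid a)=\frac12\prod_ba_b$. We use either of the following conditions.

(A) For every $c$, the noisy parity is $c$-hard for some $K\ge3$.

(B) For every $c$, there is a $d$ such that every noisy $d$-resilient junta is $c$-hard.

Condition (A) is a weak form of the standard assumption that sparse parities with noise require cost $L^{\Omega(K)}$ [see Feldman et al. (2009); Valiant (2015)]. The division into blocks is harmless, since a random division separates the relevant variables with probability at least $e^{-K}$. Condition (B) is stronger and less standard. It asserts that the statistical-query lower bounds for juntas [see Joshi, Misiakiewicz and Srebro (2024)] hold qualitatively for all algorithms once there is noise.

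Let $\mathcal B$ be the Banach algebra of functions $f(x)=\int e^{i\omega^{\mathrm T}x}\,d\nu(\omega)$ with $\nu$ a finite complex measure, and let $\|f\|_{\mathcal B}$ be the total variation norm of $\nu$. On the line, $\mathcal B$ contains all Lipschitz functions that are periodic or compactly supported.

**Theorem 2.** *Assume (A) and fix $c$. There are an integer $K$, depending only on $c$, and an absolute constant $C_2$ with the following property. Let $\eta\in\mathcal B$ have generative exponent $k\ge C_2K\log K$, let $\sigma$ exceed a constant $\sigma_0(\eta,K)$, and let*

$$r\le e^{k/(2K)}\,r_0 .$$

*Then every unit-vector estimator $\hat\alpha$ of cost $O(p^c)$ satisfies, for every $\delta>0$,*

$$\limsup_{p\to\infty}P(|\hat\alpha^{\mathrm T}\alpha|\ge\delta)\le e^{-k/(7K)} .$$

**Remark 1.** Any $K$ for which the noisy parity is $(14c+28)$-hard can be used. If parities require cost $L^{\Omega(K)}$, we may take $c$ proportional to $K$. For large $k$ and $\sigma$, estimation at $r=C_1r_0$ then costs $p^{\Omega(k/\log k)}$.

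Under (B), the restrictions on $\sigma$ and $r$ disappear.

**Theorem 3.** *Assume (B) and fix $c$. There is a $k_0$, depending only on $c$, with the following property. Let $\eta$ be any bounded Lipschitz link with generative exponent at least $k_0$, and let $\sigma>0$ and $r<\infty$ be arbitrary. Then every unit-vector estimator of cost $O(p^c)$ satisfies $\hat\alpha^{\mathrm T}\alpha\to0$ in probability.*

### 2.3. Estimation with an unknown link

In the semiparametric problem, one procedure must serve all smooth links. Let $\sigma=1$ and $\mu(z)=\eta(z^{\mathrm T}\alpha)$. For an integer $s\ge1$, let $\mathcal H_s$ consist of the links whose derivatives of orders $0,\ldots,s$ are bounded by one. The cost of an estimator $\hat\mu$ includes its evaluation at a new point. It need not have single-index form.

**Theorem 4.** *Let $r\ge2$ and $\mathrm{Risk}(\hat\mu)=\sup_{\eta\in\mathcal H_s}E\|\hat\mu-\mu\|_2^2$.*

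*(a) Least squares over a finite net of links and indices satisfies $\limsup\mathrm{Risk}(\hat\mu)\le Cr^{-1}\log r$.*

*(b) Under (A), every estimator of cost $O(p^c)$ satisfies $\liminf\mathrm{Risk}(\hat\mu)\ge b\,(\log r)^{-s}$.*

*(c) Under (B), every estimator of cost $O(p^c)$ satisfies $\liminf\mathrm{Risk}(\hat\mu)\ge b$.*

*Here $b>0$ depends only on $c$ and $s$.*

Thus least squares attains risk $\epsilon$ with about $\epsilon^{-1}\log(1/\epsilon)$ observations per covariate. Under (A), every polynomial-time estimator needs at least $\exp\{(b/\epsilon)^{1/s}\}$.

## 3. Hypothesis tests

### 3.1. Testing the nonparametric component

Let $P_1$ be the law of the sample under (2.1). Let $P_0$ be the law under which each $Y_i$ has the same marginal distribution but is independent of $Z_i$. Under $P_0$ the model has no nonparametric component, and the error has the law of $\eta(T)+\sigma\varepsilon$. We test $P_0$ against $P_1$.

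**Theorem 5.** *(a) Under the conditions of Theorem 1, the test that rejects when $R_n(\tilde\alpha)>S_\eta(1-1/k)/2$ has advantage tending to one.*

*(b) Under the conditions of Theorem 2, every test of cost $O(p^c)$ has advantage at most $e^{-k/(7K)}+o(1)$.*

*(c) Under the conditions of Theorem 3, every test of cost $O(p^c)$ has advantage tending to zero.*

### 3.2. A general reduction

All our lower bounds follow from one theorem, which uses neither (A) nor (B). Let $\tau\sim N(0,I_K)$ and $t=K^{-1/2}\sum_b\tau_b$.

Fix a junta $\pi$ and a label $\ell$ of positive probability. Draw $(a_1,\ldots,a_K)$ from the law of the relevant entries given $B=\ell$. Independently, choose at random $K$ Markov kernels, each of which carries the uniform law on the alphabet to $N(0,1)$, and apply the $b$th kernel to $a_b$. We call $F$ *simulable* from $\pi$ if some scheme of this kind has output density $1+F$ relative to $N(0,I_K)$.

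Let $Y=\eta(T)+\sigma\varepsilon$. Let $W$ be a random element, defined jointly with $(T,Y)$, that determines $Y$. Write $(1+g_w)\phi$ for the density of $T$ given $W=w$. Suppose that a set $\mathcal R$ of values of $W$ satisfies the following conditions.

(i) For $w\in\mathcal R$, there is a permutation-symmetric simulable $F_w$ with $E\{F_w(\tau)\mid t\}=g_w(t)$.

(ii) For $w\notin\mathcal R$, the density $(1+g_w)\phi$ has mean zero and variance one, and $1+g_w\le e^{\kappa(w)}$ for some $\kappa(w)\ge1$.

With $\tau$ independent of $W$, define

$$\mathcal E=E\left[I(W\in\mathcal R)\frac{\{F_W(\tau)-g_W(t)\}^2}{1+g_W(t)}\right]+E\{I(W\notin\mathcal R)\,\kappa(W)^6\}. \tag{3.1}$$

**Theorem 6.** *If (i) and (ii) hold and $\pi$ is $(14c+28)$-hard, then every test of $P_0$ against $P_1$ with cost $O(p^c)$ has advantage at most $C(K^8r\mathcal E)^{1/3}+o(1)$.*

The error $\mathcal E$ need only be small compared with $p/n$. Matching the observations one at a time would require an error of order $1/n$. This difference is what allows the link to stay fixed.

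## 4. An example

Damian et al. (2024) constructed smooth links of every generative exponent. Theorem 4 needs links that are also close to a cosine.

**Lemma 1.** *Fix integers $k\ge2$ and $s\ge1$. For all large $\gamma$, there is a smooth link $\eta_\gamma$ with generative exponent at least $k$ such that $\eta_\gamma(x)-\cos(\gamma x)$ vanishes for $|x|\ge1$ and has derivatives of orders $0,\ldots,s$ bounded by $e^{-\gamma^2/4}$.*

*Proof.* Choose $b_i\in C_c^\infty(-1,1)$ with $\int b_ih_j\phi=I(i=j)$ for $1\le i,j<k$. Let $H_j=-j^{-1/2}h_{j-1}\phi$, so that $H_j'=h_j\phi$. Put $h=2\pi/\gamma$ and $x_l=x+lh$, and define

$$\Phi_j(v,x)=h\sum_{l\in\mathbb Z}H_j\Big\{x_l+\sum_iv_ib_i(x_l)\Big\}-\int H_j .$$

By Poisson summation, $\Phi(0,x)$ and its $x$-derivatives of any fixed order are $O(e^{-\gamma^2/3})$. The matrix $\partial_v\Phi(0,x)$ consists of Riemann sums and tends to the identity uniformly in $x$. All derivatives of fixed order are bounded uniformly in $\gamma$ for $|v|\le1$. The implicit function theorem therefore gives a smooth $h$-periodic solution of $\Phi(v(x),x)=0$. Implicit differentiation shows that $v$ and its derivatives of fixed order are $O(e^{-\gamma^2/3})$.

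The map $\zeta(x)=x+\sum_iv_i(x)b_i(x)$ is thus a diffeomorphism, and $\eta_\gamma=\cos(\gamma\zeta^{-1})$ satisfies the stated bounds. Differentiating $\Phi_j(v(x),x)=0$ gives $\sum_l(h_j\phi)\{\zeta(x_l)\}\zeta'(x_l)=0$. Hence, for bounded $f$ and $1\le j<k$,

$$\int f(\eta_\gamma)h_j\phi=\int_0^hf(\cos\gamma x)\sum_l(h_j\phi)\{\zeta(x_l)\}\zeta'(x_l)\,dx=0.\qquad\square$$

## 5. Discussion

Under (A), no polynomial-time procedure matches least squares over a class of smooth links, even with independent normal covariates and normal errors. An assumption about the link beyond smoothness, such as monotonicity, is needed for computation.

The results are conditional, and they fall short of the full prediction of Damian et al. (2024) in two ways. The required generative exponent grows with $c$, so we do not exclude all polynomial-time procedures for one fixed link. We also treat $n=O(p)$, not $n$ up to $p^{k/2}$.

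Our links satisfy exact moment conditions, and it would be useful to cover links that satisfy them only approximately. Whether Theorem 3 follows from (A) alone is also open.

## Appendix: Proofs of theorems

### A.1. Proofs of Theorems 1 and 5(a)

Let $v=S_\eta(\rho^2)=\|\psi\|_2^2$. Under $P_1$, given $\alpha$, we have $ER_n(a)=S_\eta(\rho\,a^{\mathrm T}\alpha)$. Some point of the net has $a^{\mathrm T}\alpha\ge\rho$, and there the mean is at least $v$. If $|a^{\mathrm T}\alpha|\le1-2/k\le\rho(1-1/k)$, the mean is at most $(1-1/k)^kv\le v/e$. Under $P_0$ all the means vanish.

Since $|\psi|\le2\|\eta\|_\infty$, Bernstein's inequality gives

$$P\{|R_n(a)-ER_n(a)|>v/8\}\le2\exp[-nv/\{C(\sigma^2+\|\eta\|_\infty^2)\}].$$

The net has at most $(3k^{1/2})^p$ points, so a union bound proves both statements.

### A.2. Proof of Theorem 6

The main step shows that a random rotation hides weak non-normality. We use a conditional second-moment argument, in the manner of Perry et al. (2018). For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

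**Lemma 2.** *Fix $K$ and $0<\delta\le1/(200K^2)$. Let $D\le2N^{1/7}$, and call at most $K$ coordinates of $\mathbb R^D$ special. Let $x_1,\ldots,x_n$ be independent centered vectors in $\mathbb R^D$, each of one of two types.*

*(R) The special coordinates have density $1+\Delta_i$ relative to the standard normal law. The others are standard normal and independent of them. Put $a_i=\|\Delta_i\|_2^2$.*

*(E) The matrix $\operatorname{cov}(x_i)-I$ vanishes outside the special block, and $E\exp(\lambda^{\mathrm T}x_i)\le\exp(s_i|\lambda|^2/2)$ for all $\lambda$, where $s_i\ge1$. Put $a_i=s_i^6$.*

*Let $V$ be a uniform $N\times D$ orthonormal frame and $z_i=Vx_i+(I-VV^{\mathrm T})\xi_i$, with independent $\xi_i\sim N(0,I_N)$. If $\sum a_i\le\delta N$, the total variation distance from the law of $(z_i)$ to $N(0,I_N)^{\otimes n}$ is at most $K\delta^{1/2}+o(1)$, uniformly as $N\to\infty$.*

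*Proof. Step I: the second moment.* Let $\mathcal G$ be the event $\|\sum_{\rm E}s_i^2x_ix_i^{\mathrm T}\|\le2\delta N$, where the sum is over type (E). The mean of this sum has norm at most $\sum_{\rm E} s_i^3\le\delta N$. Its mean squared Frobenius deviation is at most $\sum_{\rm E} s_i^4E|x_i|^4\le CD^2\delta N$. Hence $P(\mathcal G)\to1$.

For a matrix with singular value decomposition $M=\sum_j\lambda_je_je_j'^{\mathrm T}$ and $\|M\|<1$, Mehler's kernel is

$$\mathcal M_M(x,x')=\prod_jm_{\lambda_j}(e_j^{\mathrm T}x,e_j'^{\mathrm T}x'),\qquad m_\lambda(u,v)=\frac{1}{\sqrt{1-\lambda^2}}\exp\frac{2\lambda uv-\lambda^2(u^2+v^2)}{2(1-\lambda^2)} .$$

It is the joint density of two standard normal vectors with cross-covariance $M$, relative to independence.

Replace $x_i$ in the definition of $z_i$ by $\varrho x_i+(1-\varrho^2)^{1/2}\xi_i'$, with $\varrho<1$ and $\xi_i'$ standard normal. Our bounds will not depend on $\varrho$. Total variation is lower semicontinuous under weak convergence, so we may let $\varrho\uparrow1$ at the end.

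Let primes on $V$, $x_i$ and $\mathcal G$ denote independent copies, and put $M=V^{\mathrm T}V'$. The chi-squared divergence of the law of $(z_i)$ given $\mathcal G$ from the normal law satisfies

$$1+\chi^2=\frac{E\,\Gamma(\varrho^2M)}{P(\mathcal G)^2},\qquad \Gamma(M)=E_{x,x'}\Big\{I_{\mathcal G}I_{\mathcal G'}\prod_i\mathcal M_M(x_i,x_i')\Big\}.$$

Write $M_0$ for the special block of $M$. For type (R), $\Delta_i$ has no Hermite components of degree zero or one. Therefore

$$E\mathcal M_M(x_i,x_i')\le1+a_i\|M_0\|^2 . \tag{A.1}$$

For type (E), the identity $e^{|y|^2/2}=Ee^{\xi^{\mathrm T}y}$ and the sub-Gaussian bound give

$$Ee^{|H^{\mathrm T}x_i|^2/2}\le\det(I-s_iHH^{\mathrm T})^{-1/2},\qquad Ee^{x_i^{\mathrm T}Hx_i'}\le e^{s_i^2\|H\|_F^2}. \tag{A.2}$$

The first inequality holds if $s_i\|H\|^2<1$, and the second if $\|H\|\le1/(2s_i)$.

*Step II: a bound for all $M$.* Consider type (E). If $\lambda>1/(4s_i)$, the exponent in $m_\lambda$ is at most

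$$(u^2+v^2)/4\le4s_i^2\lambda^2(u^2+v^2).$$

On $\mathcal G\cap\mathcal G'$, these terms sum over $i$ and $j$ to at most $16\delta N\|M\|_F^2$.

The exponents for the other singular values sum to at most $x_i^{\mathrm T}H_ix_i'$, for a matrix with $\|H_i\|\le1/(2s_i)$ and $\|H_i\|_F\le2\|M\|_F$. Now drop the indicators and apply (A.1) and (A.2). There are at most $\delta N$ vectors of type (E), and $\exp\|M\|_F^2\le\det(I-MM^{\mathrm T})^{-1}$. It follows that

$$\Gamma(M)\le\det(I-MM^{\mathrm T})^{-21\delta N}. \tag{A.3}$$

*Step III: a bound for small $M$.* Suppose that $0<\|M\|_F\le N^{-0.35}$, and put $\bar M=M/\|M\|_F$. For type (E) and complex $|z|\le1/(8s_i)$, the product formula gives

$$|\mathcal M_{z\bar M}(x,x')|\le C\exp\{x^{\mathrm T}Hx'+|z|^2(|\bar M^{\mathrm T}x|^2+|\bar Mx'|^2)\}$$

for a real matrix $H$ with $\|H\|_F\le2|z|$. By (A.2) and the Cauchy–Schwarz inequality, $E\mathcal M_{z\bar M}(x_i,x_i')$ is analytic in this disc and bounded there by an absolute constant.

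Since $s_i\le N^{1/6}$, Cauchy's estimate applies at $z=\|M\|_F$. With $\Sigma_i=\operatorname{cov}(x_i)-I$, the Hermite expansion of the kernel yields

$$E\mathcal M_M(x_i,x_i')=1+\tfrac12\operatorname{tr}(\Sigma_iM\Sigma_iM^{\mathrm T})+O(s_i^3\|M\|_F^3).$$

The trace is at most $s_i^2\|M_0\|_F^2$. Together with (A.1), this gives

$$\Gamma(M)\le\exp(\delta N\|M_0\|_F^2+CN^{-0.05}). \tag{A.4}$$

The right-hand sides of (A.3) and (A.4) also bound $\Gamma(\varrho^2M)$.

*Step IV: integration.* Each entry of $M$ is distributed as a coordinate of a uniform unit vector, whose even moments are at most those of $N(0,1/N)$. By Hölder's inequality,

$$E\exp(\delta N\|M_0\|_F^2)\le(1-2\delta K^2)^{-1/2}\le1+2\delta K^2 .$$

The determinant $\det(I-MM^{\mathrm T})$ has Wilks's distribution. It is a product of independent Beta$\{(N-D-j+1)/2,\,D/2\}$ variables, $j=1,\ldots,D$ [Anderson (2003), Section 8.4]. Since $22\delta N\le N/8$, each factor has moment of order $-22\delta N$ at most $2^{D/2}$ for large $N$. By (A.3), the region $\|M\|_F>N^{-0.35}$ contributes at most

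$$e^{-\delta N^{0.3}}E\det(I-MM^{\mathrm T})^{-22\delta N}\le e^{-\delta N^{0.3}}2^{D^2/2}\to0 .$$

Thus $\chi^2\le2\delta K^2+o(1)$, which proves the lemma. $\square$

We now construct the reduction. Put $L=\lfloor p^{1/7}/K\rfloor$. For each $i\le n$, draw $W_i$ from the law of $W$ and build a real $K\times L$ array as follows.

1. If $W_i\in\mathcal R$, choose kernels as in the scheme that simulates $F_{W_i}$. Take a fresh junta example with the required label, and apply the $b$th kernel independently to every entry of block $b$.
2. If $W_i\notin\mathcal R$, choose one block uniformly. Fill it with independent draws from $(1+g_{W_i})\phi$, multiplied by $K^{1/2}$. Set the other blocks to zero.

Pad each array to length $p$ with standard normal entries. Apply one Haar orthogonal matrix $O$ to all $n$ vectors, and call the results $Z_i$. Output the pairs $(Z_i,Y_i)$, with $Y_i$ determined by $W_i$. A batch of $\lceil\log^2p\rceil$ examples for each $i$ supplies all the required labels with probability tending to one.

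*The planted case.* Let $\alpha=K^{-1/2}\sum_bOe_{bj_b}$, where $e_{bj}$ are the coordinate vectors of the array, and let $t_i=Z_i^{\mathrm T}\alpha$. The vector $\alpha$ is uniform. By (i) and the construction, the pairs $(t_i,W_i)$ are independent copies of $(T,W)$, independent of $\alpha$.

Condition on $\alpha$ and these pairs. Under $P_1$, the projections of the $Z_i$ on $\alpha^\perp$ would be standard normal. In the construction they have the form in Lemma 2, with $N=p-1$ and $D=KL-1$. The special coordinates span the $K-1$ contrasts among the relevant entries.

If $W_i\in\mathcal R$, the vector has type (R) with $\Delta_i=(F_{W_i}-g_{W_i})/(1+g_{W_i})$, evaluated at $t=t_i$. It is centered because $F_{W_i}$ is symmetric.

If $W_i\notin\mathcal R$, the special part is $K^{1/2}t_i(e_b-K^{-1}\mathbf 1)$, where $b$ is the chosen block. It is centered and has norm at most $K^{1/2}|t_i|$. Given $b$, the other entries are independent and centered. After averaging over $b$, condition (ii) gives them identity covariance and no correlation with the special part.

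A variable $x$ with density at most $e^\kappa\phi$ has $Ee^{x^2/4}\le2^{1/2}e^\kappa$, and hence $Ee^{x^2/(8\kappa)}\le2$. If it is centered, it is therefore sub-Gaussian with variance proxy $C\kappa$. So the vector has type (E) with $s_i=CK\{\kappa(W_i)+t_i^2\}$, and $E(s_i^6\mid W_i)\le CK^6\kappa(W_i)^6$.

Consequently $Ea_i\le CK^6\mathcal E$. Apply Markov's inequality and Lemma 2 with $\delta=\epsilon^2/K^2$ and $\epsilon\le1/15$. The output is within

$$\epsilon+CK^8r\mathcal E/\epsilon^2+o(1)$$

of $P_1$ in total variation. Optimizing over $\epsilon$ gives $C(K^8r\mathcal E)^{1/3}+o(1)$.

*The null case.* Given the $W_i$, arrays of the first kind are standard normal. Those of the second kind have type (E), with no special coordinates and $s_i=CK\kappa(W_i)$. Lemma 2 with $N=p$ gives the same bound on the distance from $P_0$.

*The cost.* Compose the construction with a test of cost $O(p^c)$. By averaging, all draws that do not involve the examples can be fixed without lowering the advantage. These include $O$, the $W_i$, and one output value for each entry and each possible symbol. What remains is the selection of examples, table look-up and one matrix product.

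The test reads $O(p^c)$ digits of each number. A coordinate of a randomly rotated vector of norm at least one has density at most $p^{1/2}$. Hence $O(\log p)$ guard digits make all the digits read correct with probability tending to one. The total cost is $O(p^{2c+4})=O(L^{14c+28})$.

For each $L$, use the corresponding $p$ with the largest advantage. Hardness of $\pi$ forces this advantage to tend to zero, and the theorem follows.

### A.3. Proof of Theorem 5(b)

Let $E_b$ denote integration over $\tau_b$. Call $F$ *degenerate* if $E_bF=0$ for every $b$.

**Lemma 3.** *Let $g\in\mathcal B$ be real, with $\hat g_m=0$ for $0\le m<K\log(2K)$. There is a real, symmetric, degenerate $F$ on $\mathbb R^K$ with*

$$E(F\mid t)=g(t),\qquad\|F\|_{\mathcal B}\le C_K\|g\|_{\mathcal B},\qquad\|F-g(t)\|_2^2\le9K\,S_g(1-1/K).$$

*Proof. Step I: an exact but crude solution.* For centered $f$, let $Jf(x)=\phi(x)^{-1}\int_{-\infty}^xf\phi$. Then $Jh_m=-m^{-1/2}h_{m-1}$. Differentiation verifies that

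$$J(e^{i\omega x}-e^{-\omega^2/2})=-i\int_0^\omega e^{(\xi^2-\omega^2)/2}e^{i\xi x}\,d\xi .$$

Hence $\|Jf\|_2\le\|f\|_2$ and $\|Jf\|_{\mathcal B}\le2\|f\|_{\mathcal B}$.

Write $\tau=K^{-1/2}t\mathbf 1+u$, and let $\chi$ be the $N(0,I/2)$ density on $\mathbf 1^\perp$. If $f\in\mathcal B$ and $\hat f_m=0$ for $m<K$, define

$$\mathcal Lf(\tau)=\frac{K^{K/2}\,\partial_1\cdots\partial_K\{(\phi J^Kf)(t)\,\chi(u)\}}{\prod_b\phi(\tau_b)} .$$

Each $\partial_b$ equals $K^{-1/2}\partial_t$ plus a derivative in $u$. Thus

$$\mathcal Lf=\sum_{j=0}^K(J^jf)(t)\,q_j(u)\,e^{-|u|^2/2}$$

for polynomials $q_j$ depending only on $K$. So $\mathcal L$ has norm at most $C_K$ both in $L^2$ and in $\mathcal B$.

The function $\mathcal Lf$ is symmetric. It is degenerate because its numerator is a derivative in each $\tau_b$. Integration over $u$ removes every term containing a derivative of $\chi$, so $E(\mathcal Lf\mid t)=f$.

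*Step II: reducing the error.* Define $\Pi f=\prod_b(I-E_b)\{f(t)\}$ and $Pf=E(\Pi f\mid t)$. Both operators have norm at most $2^K$ on $\mathcal B$.

In the expansion of $h_m(t)$ in products $\prod_bh_{m_b}(\tau_b)$, the squared coefficients are multinomial probabilities. The projection $\Pi$ retains the terms with every $m_b\ge1$. Therefore $Ph_m=c_mh_m$ and $\|\Pi h_m\|_2^2=c_m$, where $c_m$ is the probability that $m$ random balls occupy all of $K$ boxes. For $m\ge K\log(2K)$,

$$1-c_m\le K(1-1/K)^m\le1/2 .$$

Put $g^*=\sum_{j<l}(I-P)^jg$ and $g^\circ=(I-P)^lg$, and set $F=\Pi g^*+\mathcal Lg^\circ$. Since $Pg^*=g-g^\circ$, we have $E(F\mid t)=g$. With $e^2=\sum_m\hat g_m^2(1-c_m)$,

$$\|\Pi g^*-Pg^*\|_2\le2e,\qquad\|\mathcal Lg^\circ-g^\circ\|_2\le C_K2^{1-l}e .$$

Choose $l$, depending only on $K$, so that $C_K2^{1-l}\le1$. Since $e^2\le KS_g(1-1/K)$, all the assertions follow. $\square$

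We next show that a real degenerate $F$ with $\|F\|_{\mathcal B}\le4^{-K}/2$ is simulable from the noisy parity. By degeneracy,

$$F=\int\prod_b(e^{i\omega_b\tau_b}-e^{-\omega_b^2/2})\,d\nu(\omega).$$

Split each factor into its real and imaginary parts, and take the real part of the result. This gives $F=\frac12E\prod_bf_b(\tau_b)$ for random real functions with $|f_b|\le1$ and $\int f_b\phi=0$. Signs are absorbed in $f_1$, and unused probability is assigned to $f_1=0$.

Given $B=1$, the relevant entries have density $1+\frac12\prod_ba_b$ relative to the uniform law. The kernels $a\mapsto(1+af_b)\phi$ turn this into $1+F$, as required.

Now let $W=Y/\sigma$ and $\eta_*=\eta/\sigma$, so that

$$1+g_w=\frac{\exp(w\eta_*-\eta_*^2/2)}{E\exp\{w\eta_*(T)-\eta_*(T)^2/2\}} . \tag{A.5}$$

This is a function of $\eta$, so the Hermite coefficients of $g_w$ of degree below $k$ vanish.

Suppose that $k\ge K\log(2K)$ and $\|\eta_*\|_{\mathcal B}\le\theta\le b_K$, where $b_K$ is a small constant. Take $\mathcal R=\{|w|\le b_K/\theta\}$. Since $\mathcal B$ is a Banach algebra, $\|g_w\|_{\mathcal B}\le Cb_K$ on $\mathcal R$. For small $b_K$, Lemma 3 and the preceding argument give (i), with $1+g_w\ge1/2$. Condition (ii) holds with $\kappa(w)=1+|w|$. Because $E\{(1+|W|)^6e^{W^2/4}\}\le C$, we obtain

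$$\mathcal E\le18K\,E\{I(W\in\mathcal R)S_{g_W}(1-1/K)\}+C\exp\{-b_K^2/(4\theta^2)\}. \tag{A.6}$$

Choose $K$ so that the noisy parity is $(14c+28)$-hard, and take $\theta=\|\eta\|_{\mathcal B}/\sigma$. On $\mathcal R$,

$$\|g_w-w\{\eta_*-E\eta_*(T)\}\|_\infty\le C(1+w^2)\theta^2 .$$

Also, $S_f(\rho)^{1/2}$ is a seminorm in $f$ bounded by $\|f\|_\infty$. Hence (A.6) gives $\mathcal E\le CK\sigma^{-2}S_\eta(1-1/K)$ for all large $\sigma$.

Since $\hat\eta_m=0$ for $1\le m<k$, we have $S_\eta(1-1/K)\le4e^{-k/K}S_\eta(1-1/k)$. For $\sigma\ge\|\eta\|_\infty$ and $r\le e^{k/(2K)}r_0$, Theorem 6 therefore bounds the limiting advantage by

$$C\{K^9e^{-k/(2K)}\log k\}^{1/3}.$$

This is at most $e^{-k/(7K)}$ when $k\ge C_2K\log K$.

### A.4. Proof of Theorem 5(c)

Choose $d\ge2$ from (B) for the exponent $14c+28$, and put $k_0=2d+22$. For every large $K$ we construct a noisy $d$-resilient junta with $\mathcal E\le K^{-9+o(1)}$. Theorem 6 applies to each fixed $K$, so letting $K\to\infty$ afterwards proves the result. In this proof, $o(1)$ refers to $K\to\infty$, and *negligible* means $O(K^{-A})$ for every $A$.

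Let $f_y\phi$ be the density of $T$ given $Y=y$, and put $y_0=(\log K)^{3/4}$. By (A.5), there is a $\Lambda=K^{o(1)}$ such that, on $|y|\le y_0$, we have $1/\Lambda\le f_y\le\Lambda$ and $f_y(x)$ is $\Lambda$-Lipschitz in each variable.

Divide the line into $Q=\lceil K^{\log K}\rceil$ intervals of equal normal probability, and let $a_b$ be the interval containing $\tau_b$. Put $R=\log^2K$. Let $\bar f_y$ equal $f_y$ on $[-R,R]$ and $1/\Lambda$ elsewhere, and define $G_y^0(a)=E\{\bar f_y(t)\mid a\}$.

*Step I: resilience.* Let $J\subset\{1,\ldots,K\}$ with $1\le|J|\le d$. Then $E\{f_y(t)-1\mid\tau_J\}$ equals $U_\rho(f_y-1)$ evaluated at a standard normal variable, with $\rho^2=|J|/K$.

Nelson's (1973) inequality states that $\|U_\rho f\|_q\le\|f\|_2$ when $q\ge2$ and $\rho^2(q-1)\le1$. Take $q=d\log Q$. Each value of $a_J$ has probability at least $Q^{-d}$, so Hölder's inequality gives

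$$|E\{f_y(t)-1\mid a_J\}|\le Q^{d/q}(\rho q^{1/2})^k\Lambda=K^{-k/2+o(1)} .$$

Replacing $f_y$ by $\bar f_y$ changes this conditional mean, and the overall mean, by at most $\Lambda Q^dP(|T|>R)$. That quantity is negligible.

Let $G_y$ be obtained from $G_y^0$ by subtracting all Hoeffding components of $G_y^0-1$ of order at most $d$. Then $G_y$ is symmetric, $E(G_y\mid a_J)=1$ for $|J|\le d$, and

$$\|G_y-G_y^0\|_\infty\le K^{d-k/2+o(1)}\le K^{-11+o(1)} .$$

In particular, $1/(2\Lambda)\le G_y\le2\Lambda$.

*Step II: approximation.* Draw $\tau'$ by resampling each $\tau_b$ within its interval, and let $t'=K^{-1/2}\sum_b\tau_b'$. Then $G_y^0=E\{\bar f_y(t')\mid\tau\}$.

Given $t$ with $|t|\le2R$, every $|\tau_b|$ is at most $\log K$, except with negligible probability. The intervals meeting $[-\log K,\log K]$ have negligible length. Thus $|t'-t|$ is negligible, except with negligible probability.

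The conditional law of $t'$ is stochastically increasing in $t$. To see this, hold $u=\tau-K^{-1/2}t\mathbf 1$ and the resampling quantiles fixed. Hence, for all $|t|>2R$, we have $|t'|>R$ and $\bar f_y(t')=1/\Lambda\le f_y(t)$, except with negligible probability. Combining these facts with Step I gives

$$\sup_t\{E(G_y\mid t)-f_y(t)\}\le K^{-11+o(1)},\qquad\|G_y-f_y(t)\|_2\le K^{-11+o(1)} . \tag{A.7}$$

*Step III: the junta.* Take a grid $\mathcal Y$ of spacing $K^{-11}$ in $[-y_0,y_0]$, and write $[y]$ for the nearest grid point. Set

$$\pi(y\mid a)=G_y(a)/(4\Lambda|\mathcal Y|),\qquad y\in\mathcal Y,$$

and give the remaining probability to one more label. This junta is noisy and $d$-resilient. Sampling a normal variable within each interval shows that $G_y-1$ is simulable.

Define $f_y^*(t)=E(G_{[y]}\mid t)$. By (A.7) and the bounds on $f_y$, we have $(1-K^{-9})f_y^*\le f_y$ everywhere for large $K$. Let $W$ consist of $Y$ and a mark. Given $(T,Y)$, the mark is present with probability

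$$I(|Y|\le y_0)(1-K^{-9})f_Y^*(T)/f_Y(T).$$

Let $\mathcal R$ be the set of marked values. On $\mathcal R$, $1+g_w=f_y^*$, and (i) holds with $F_w=G_{[y]}-1$. By (A.7), the first term of (3.1) is at most $K^{-22+o(1)}$.

Given $Y=y$ with $|y|\le y_0$, the mark is absent with probability $K^{-9}$. In that case

$$1+g_w=K^9\{f_y-(1-K^{-9})f_y^*\}\le K^9\Lambda .$$

The density $f_y\phi$ has mean zero and variance one because $k\ge3$. So does $f_y^*\phi$, because the $\tau_b$ are pairwise independent standard normal variables under the density $G_{[y]}$. Thus (ii) holds with $\kappa=O(\log K)$.

For $|y|>y_0$, (ii) holds with $\kappa=O(1+|y|)$, and these values contribute a negligible amount to (3.1). Hence $\mathcal E\le K^{-9+o(1)}$.

### A.5. Proofs of Theorems 2 and 3

Compute $\hat\alpha$ from $n$ observations, and take $\lceil p^{1/2}\rceil$ more, which does not change $r$. On the new observations, compute the sample covariances of $Y$ with $\eta(Z^{\mathrm T}\hat\alpha)$ and with $\eta(-Z^{\mathrm T}\hat\alpha)$. Reject $P_0$ if either exceeds $S_\eta(\delta)/2$. We may replace $\eta$ by a fixed step function that is close to it in $L^2$, so this test has cost $O(p^c)$.

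Under $P_0$, both sample covariances tend to zero. Under $P_1$, the population covariances are $S_\eta(\pm\hat\alpha^{\mathrm T}\alpha)$. One of them is at least $S_\eta(\delta)>0$ whenever $|\hat\alpha^{\mathrm T}\alpha|\ge\delta$. The advantage is therefore at least $P(|\hat\alpha^{\mathrm T}\alpha|\ge\delta)-o(1)$. Parts (b) and (c) of Theorem 5 finish the proofs.

### A.6. Proof of Theorem 4

For (a), take $r^{-1/2}$-nets of the sphere and of $\mathcal H_s$ in $L^2$. The second net is finite and does not depend on $p$. The resulting class $\mathcal F$ approximates $\mu$ within $2r^{-1/2}$, and $\log|\mathcal F|\le Cp\log r+O(1)$. Least squares over a finite class bounded by one satisfies

$$E\|\hat\mu-\mu\|_2^2\le C\Big(\min_{f\in\mathcal F}\|f-\mu\|_2^2+n^{-1}\log|\mathcal F|\Big)$$

[see Schmidt-Hieber (2020), Lemma 4]. This proves (a).

For (b), choose $K$ as in Section A.3. Take $\eta=\gamma^{-s}\eta_\gamma/2$ from Lemma 1, with generative exponent at least $K\log(2K)$. For large $\gamma$,

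$$\eta\in\mathcal H_s,\qquad\|\eta\|_{\mathcal B}\le1/\gamma,\qquad v=\operatorname{var}\eta(T)\ge\gamma^{-2s}/10 .$$

Use (A.6) with $\theta=1/\gamma$. On $\mathcal R$, (A.5) shows that $g_w$ is uniformly within $Ce^{-\gamma^2/4}$ of a function of period $2\pi/\gamma$ that is bounded by $C$. For $\rho^2=1-1/K$, the operator $U_\rho$ damps the $j$th Fourier coefficient of that function by $\exp\{-j^2\gamma^2/(2K)\}$. Hence

$$S_{g_w}(1-1/K)=\operatorname{var}U_\rho g_w(T)\le Ce^{-\gamma^2/K},$$

and $\mathcal E\le C_Ke^{-\gamma^2/C_K}$. Take $\gamma^2=C_{K,s}\log r$ with a large constant. By Theorem 6, every test of cost $O(p^{c+1})$ then has limiting advantage at most $1/2$, provided that $K$ was chosen for the exponent $c+1$.

Suppose that $E\|\hat\mu-\mu\|_2^2\le v/100$ along a subsequence. We may truncate $\hat\mu$ to $[-1,1]$. With probability at least $0.96$, $\|\hat\mu-\mu\|_2^2\le v/4$, and then $\operatorname{cov}\{Y,\hat\mu(Z)\}\ge v/2$ for a new observation.

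Reject $P_0$ when the sample covariance on $\lceil p^{1/2}\rceil$ new observations exceeds $v/4$. This test has cost $O(p^{c+1})$ and advantage at least $0.96-o(1)$ along the subsequence, a contradiction. So the risk is eventually at least $v/100\ge b(\log r)^{-s}$.

For (c), fix one large $\gamma$ for which $\eta$ has generative exponent at least the $k_0$ of Theorem 3 for the exponent $c+1$. Repeat the last argument using Theorem 5(c). Now $v$ does not depend on $r$, which proves (c).
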